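# An elementary computation of the extensions between $p$-adic and mod $p$ principal series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hauseux's theorem on $\operatorname{Ext}^1$ between principal series of a split reductive group over $\mathbb Q_p$. The proof treats Banach and mod $p$ representations at once, and works only with 1-cocycles valued in measures. The upper bound comes from one lemma about the line $\mathbb Q_p$, and the extensions come from an explicit limit of sums. The same construction determines the self-extensions in all non-generic cases.

## 1. Introduction

Let $G$ be the group of $\mathbb Q_p$-points of a split connected reductive group. Let $B=TN$ be a Borel subgroup, with $T$ a split maximal torus, and let $\Delta$ be its set of simple roots.

Let $K$ be either a finite extension of $\mathbb Q_p$ or a field of characteristic $p$. In the second case all norms are trivial, and "unitary Banach representation" means "smooth representation". In both cases $|p|<1$ in $K$. Write $v$ for the valuation of $\mathbb Q_p$ and put $\varepsilon(x)=xp^{-v(x)}$. We also view $\varepsilon$ as a character $\mathbb Q_p^\times\to K^\times$.

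For a continuous unitary character $\chi:T\to K^\times$, let
$$I(\chi)=\{f:G\to K\text{ continuous}\mid f(gb)=\chi(b)^{-1}f(g)\text{ for }b\in B\},$$
with the sup norm and the action $(gf)(x)=f(g^{-1}x)$. Extension groups are Yoneda groups of admissible unitary Banach representations. Given two such characters $\chi,\chi'$, put
$$\Delta'=\{\alpha\in\Delta\mid \chi'=s_\alpha(\chi)\cdot(\varepsilon\circ\alpha)\}.$$

**Theorem A** (Hauseux).

1. *If $\chi'\ne\chi$, then $\dim_K\operatorname{Ext}^1_G(I(\chi'),I(\chi))=|\Delta'|$.*
2. *If $\chi'=\chi$ and $\Delta'=\emptyset$, then induction is an isomorphism $\operatorname{Ext}^1_T(\chi,\chi)\to\operatorname{Ext}^1_G(I(\chi),I(\chi))$.*

This is the main theorem of [H2] (Théorème 1.1), together with its mod $p$ analogue. Hauseux induces from the opposite Borel subgroup, so his $\alpha$ is our $-\alpha$. His model of induction differs from ours by $g\mapsto g^{-1}$.

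### Previous proofs

For $\mathrm{GL}_2(\mathbb Q_p)$ these extensions were studied by Colmez [C] and Emerton [E]. Hauseux treated groups with connected centre and simply connected derived group in [H1], all split groups in [H2], and more general parabolic inductions in [H3].

In [H2], the upper bound uses Emerton's derived ordinary parts and their computation in [H1]. The lower bound uses the $\mathrm{GL}_2$ results of [E, EP], the classification of groups of semisimple rank one, and a compatibility of derived ordinary parts with induction. The Banach case is then obtained by a limit over Artinian coefficient rings.

Heyer [He2] gave another route in characteristic $p$, which also computes higher Ext groups. It uses a geometrical lemma in the derived category of smooth representations, and rests on his construction of a left adjoint to derived parabolic induction [He1]. The two theories are compared in [HMS].

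### What is new

Sections 2–5 prove Theorem A without any of these tools. They use no derived functors, no cohomology beyond degree one, no change of coefficients, and no prior result on representations of $\mathrm{GL}_2$. The background needed is the Bruhat decomposition and the commutator relations [Sp, Chapter 8], and the Hahn–Banach and open mapping theorems [Sc, §§8–9].

Section 6, which is not needed for Theorem A, removes the genericity hypothesis from part 2.

**Theorem B.** *Let $\chi'=\chi$, let $\Delta''=\{\alpha\in\Delta'\mid\chi\circ\alpha^\vee=\varepsilon\}$, and let $X$ be the lattice of algebraic characters of $T$. Induction $\operatorname{Ext}^1_T(\chi,\chi)\to\operatorname{Ext}^1_G(I(\chi),I(\chi))$ is injective. Its cokernel has dimension $|\Delta'|$ if $\operatorname{char}K=2$. Otherwise the cokernel has dimension*
$$|\Delta'|-\dim_K\operatorname{span}\{\alpha\otimes\alpha\mid\alpha\in\Delta''\},$$
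*where the span is taken in $X\otimes X\otimes K$.*

This contains [H2, Théorème 1.2 and Corollaire 1.3]. In characteristic zero the dimension is $|\Delta'\smallsetminus\Delta''|$ for all $G$ and $p$. That value was expected in [H2, Remarques 3.2.2 and 3.2.7], and proved there for connected centre and odd $p$.

**Sources of ideas.** Combining Frobenius reciprocity with the Bruhat filtration is the classical method of Bruhat, Bernstein–Zelevinsky and Casselman, and it is also used in [H3, He2]. The cocycle of Section 5 is modelled on the element $1/T$ in Colmez's description of rank one $(\varphi,\Gamma)$-modules. The measures $\mu_a$ that arise from it are Mazur's regularised Bernoulli measures.

## 2. Extensions as cocycles

Our coefficient modules are continuous duals $L=W^*$ of unitary representations of a group $H$. A *cocycle* is a map $c:H\to L$ that is bounded in norm, is continuous when evaluated on each vector of $W$, and satisfies $c(gh)=c(g)+gc(h)$. The *coboundaries* are the maps $\partial\mu(g)=g\mu-\mu$. We write $H^1(H,L)$ for the quotient. Two observations will be used repeatedly.

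**(O1)** A cocycle on $\mathbb Q_p$ whose values are $\mathbb Q_p$-invariant is zero. Indeed it is additive and bounded, so $c(u)=p^nc(u/p^n)\to0$.

**(O2)** If $c$ vanishes on a normal subgroup $H'$, its values are $H'$-invariant. Indeed $hc(g)=c(hg)=c(g\cdot g^{-1}hg)=c(g)$ for $h\in H'$.

Put $V=I(\chi')$. Let $M=V^*$, with the $B$-action $(b\mu)(f)=\chi(b)\mu(b^{-1}f)$. The functional $\delta(f)=f(1)$ spans a line on which $B$ acts by $\psi=\chi\chi'^{-1}$.

**Lemma 1.** *We have $\operatorname{Ext}^1_G(V,I(\chi))=H^1(B,M)$ and $\operatorname{Ext}^1_T(\chi',\chi)=H^1(B,K\delta)$. Induction corresponds to the inclusion $K\delta\subset M$.*

*Proof.* An extension of admissible representations is admissible. In characteristic $p$ this follows from left exactness of invariants. In characteristic zero it holds because duality is exact and an extension of finitely generated modules is finitely generated. So we may ignore admissibility.

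Define $\operatorname{Ind}Y$, for a unitary $B$-representation $Y$, in the same way as $I(\chi)$. The map $G\to G/B$ has local sections and a profinite base, so it has a continuous section. This identifies $\operatorname{Ind}Y$ with $C(G/B,Y)$.

Let $\mathcal E$ be a $G$-extension of $V$ by $I(\chi)$. Pushing out along evaluation at $1$ gives a $B$-extension
$$0\to\chi\to Y\to V\to0.$$
Conversely, any such sequence splits as a sequence of Banach spaces, so it stays exact after induction. Pulling back along $V\to\operatorname{Ind}V$, $f\mapsto(g\mapsto g^{-1}f)$, gives a $G$-extension of $V$ by $I(\chi)$.

These constructions are inverse to each other. If $q:\mathcal E\to Y$ is the pushout map, then $e\mapsto(g\mapsto q(g^{-1}e))$ identifies $\mathcal E$ with the pullback of $\operatorname{Ind}Y$. In the other direction, evaluation at $1$ identifies the pushout of that pullback with $Y$.

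After choosing a splitting $Y=K\oplus V$, the action takes the form
$$b(z,f)=\bigl(\chi(b)z+c(b)(bf),\ bf\bigr).$$
This is a continuous action with an invariant norm defining the topology exactly when $c:B\to M$ is a cocycle. Changing the splitting changes $c$ by a coboundary. This proves the first equality.

Similarly $\operatorname{Ext}^1_T(\chi',\chi)=H^1(T,K\delta)$. This equals $H^1(B,K\delta)$, by (O1) applied to the root groups. Finally, the pushout of an induced extension $\operatorname{Ind}Y_0$ is the pullback of $Y_0$ along $\delta:V\to\chi'$, which gives the last assertion. ∎

If $\psi(t_0)\neq1$, then a cocycle $c:T\to K\delta$ is a coboundary, because $(\psi(t_0)-1)c(t)=(\psi(t)-1)c(t_0)$. Hence
$$\operatorname{Ext}^1_T(\chi',\chi)=0\qquad\text{if }\chi'\ne\chi.\tag{1}$$

## 3. Measures on the line

For a locally profinite space $Y$, let $C_0(Y)$ be the space of continuous functions $Y\to K$ tending to $0$ at infinity. Its dual $\mathcal M(Y)$ is the space of *measures*, that is, bounded finitely additive functions on the compact open subsets of $Y$.

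The group $\mathbb Q_p$ acts on $\mathcal M(\mathbb Q_p)$ by $([u]\mu)(\Omega)=\mu(\Omega-u)$. Define the *flux* of a cocycle $c:\mathbb Q_p\to\mathcal M(\mathbb Q_p)$ to be
$$\rho(c)=c(1)(\mathbb Z_p).$$

**Lemma 2.**

(a) *A translation-invariant measure on $\mathbb Q_p$ is zero.*

(b) *For every cocycle $c$ and every $u\neq0$, we have $c(u)(u\mathbb Z_p)=\varepsilon(u)\rho(c)$.*

(c) *A cocycle $c$ is a coboundary if and only if $\rho(c)=0$. In that case $c=\partial\mu$ for a unique $\mu$, and $\|\mu\|\le\sup_u\|c(u)\|$.*

*Proof.* Put $D_n=p^n\mathbb Z_p$.

(a) If $\mu$ is invariant, then $\mu(x+D_n)=p^m\mu(D_{n+m})$, which tends to $0$ as $m\to\infty$.

(b) The cocycle identity gives
$$c(p^{n+1})(D_{n+1})=\sum_{j=0}^{p-1}c(p^n)(D_{n+1}-jp^n)=c(p^n)(D_n).$$
So these numbers equal $\rho(c)$ for all $n\in\mathbb Z$. On $D_n$ the function $u\mapsto c(u)(D_n)$ is additive and continuous. It therefore equals $(p^{-n}u)\rho(c)$.

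(c) A coboundary has flux zero, since $\mathbb Z_p-1=\mathbb Z_p$. Conversely, suppose $\rho(c)=0$. Then $c(u)(D_n)=0$ for $u\in D_n$, so $c(x)(D_n)$ depends only on $x$ modulo $D_n$. Define $\mu$ on balls by
$$\mu(D_n-x)=c(x)(D_n)+\sum_{i\ge0}p^i\sigma_{n+i},\qquad \sigma_n=\sum_{j=0}^{p-1}c(jp^n)(D_{n+1}).\tag{2}$$
The cocycle identity gives $\mu(\Omega-u)-\mu(\Omega)=c(u)(\Omega)$ for every ball $\Omega$. Also
$$\sum_{j=0}^{p-1}\mu(D_{n+1}-jp^n)=\sigma_n+p\sum_{i\geq 0}p^i\sigma_{n+1+i}=\mu(D_n).$$
Since each $c(u)$ is additive, the same subdivision relation holds for every translate of $D_n$. Thus $\mu$ is a measure with $\partial\mu=c$. The bound follows from (2), and uniqueness from (a). ∎

## 4. The upper bound

For a root $\beta$, let $x_\beta:\mathbb Q_p\to N_\beta$ parametrise its root group. For $w$ in the Weyl group, with representative $\dot w$, put $Y_w=N\dot wB/B$. The set $\Phi_w=\{\beta>0\mid w^{-1}\beta<0\}$ has $\ell(w)$ elements. The Bruhat decomposition gives the following facts.

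- The cells $Y_w$ partition $G/B$, and the boundary of $Y_w$ lies in cells of smaller length.
- If $\beta>0$ and $\beta\notin\Phi_w$, then $N_\beta$ fixes $\dot wB$.
- For any ordering $\beta_1,\dots,\beta_\ell$ of $\Phi_w$, the map $(u_i)\mapsto x_{\beta_1}(u_1)\cdots x_{\beta_\ell}(u_\ell)\dot wB$ is a homeomorphism $\mathbb Q_p^\ell\to Y_w$.

For $f\in V$, define $f_w$ on $Y_w$ by $f_w(n\dot wB)=f(n\dot w)$, where $n\in N$. Let $V_r$ consist of the $f$ with $f_w=0$ whenever $\ell(w)\le r$. Then $f\mapsto(f_w)$ identifies $V_{r-1}/V_r$ with $\bigoplus_{\ell(w)=r}C_0(Y_w)$. To see this, identify $V$ with $C(G/B,K)$. Then $f_w$ is the restriction to $Y_w$ times a continuous function of absolute value one. Moreover, continuous functions on a closed subset of a profinite space extend to the whole space.

Let $M_r\subset M$ be the annihilator of $V_r$. We obtain a finite $B$-stable filtration of $M$ with
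$$M_0=K\delta,\qquad M_r/M_{r-1}=\bigoplus_{\ell(w)=r}\mathcal M(Y_w).$$
An element $tn\in B$ acts on $\mathcal M(Y_w)$ by push-forward, multiplied by $\chi(t)\,w(\chi')(t)^{-1}$.

**Lemma 3.** *Let $w\neq1$, and let $c:B\to\mathcal M(Y_w)$ be a cocycle.*

(a) *$\mathcal M(Y_w)^N=0$.*

(b) *If $\ell(w)\ge2$, then $c$ is a coboundary.*

(c) *If $w=s_\alpha$ with $\alpha\in\Delta$, then $c$ is a coboundary if and only if $\rho(c\circ x_\alpha)=0$. This flux vanishes unless $\alpha\in\Delta'$.*

*Proof.* Order $\Phi_w$ so that $\beta=\beta_1$ has maximal height. Let $N'$ be generated by all root groups of greater height. By the commutator relations, $N'$ and $N_\beta N'$ are normal in $B$, and $[N,N_\beta]\subset N'$. The group $N'$ fixes $\dot wB$ and is normal, so it acts trivially on $Y_w$. By (O1), every cocycle with values in $\mathcal M(Y_w)$ vanishes on $N'$.

Write $Y_w=\mathbb Q_p\times Z$, so that $N_\beta$ translates the first coordinate. For a compact open set $A\subset Z$, a measure $\mu$ on $Y_w$ has a slice $\mu(\,\cdot\times A)\in\mathcal M(\mathbb Q_p)$. Lemma 2(a), applied to slices, gives $\mathcal M(Y_w)^{N_\beta}=0$. This proves (a).

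Put $y=x_\beta(1)$, and define a measure on $Z$ by $\nu(A)=c(y)(\mathbb Z_p\times A)$. We claim that $c$ is a coboundary if $\nu=0$.

Indeed, by Lemma 2(c), the $A$-slice of $c|_{N_\beta}$ is then $\partial\mu_A$ for a unique $\mu_A$. The $\mu_A$ are uniformly bounded, and they are additive in $A$ by uniqueness. So they are the slices of a measure $\mu$ on $Y_w$. The cocycle $c-\partial\mu$ vanishes on $N_\beta N'$. By (O2) its values are $N_\beta$-invariant, hence zero. This proves the claim.

(b) Let $x\in N_{\beta_2}$. It commutes with $N_\beta$ modulo $N'$. Hence it acts on $Y_w$ by translating the second coordinate, and $c(xy)=c(yx)$. The last equality says that
$$(x-1)c(y)=(y-1)c(x).$$
Evaluating on the $y$-stable set $\mathbb Z_p\times A$ gives $x\nu=\nu$. Thus $\nu$ is invariant under all translations in one coordinate. By Lemma 2(a), applied to its slices, $\nu=0$.

(c) Here $Z$ is a point and $\nu$ is the number $\rho=\rho(c\circ x_\alpha)$. This gives the first assertion. Let $t\in T$ and $a=\alpha(t)$. From $tx_\alpha(1)=x_\alpha(a)t$ we get
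$$t\,c(x_\alpha(1))-c(x_\alpha(a))=(x_\alpha(a)-1)c(t).$$
Evaluate on $a\mathbb Z_p$. The right side vanishes, and Lemma 2(b) gives
$$\chi(t)\,s_\alpha(\chi')(t)^{-1}\rho=\varepsilon(a)\rho.$$
So if $\rho\ne0$, then
$$\chi\cdot s_\alpha(\chi')^{-1}=\varepsilon\circ\alpha.\tag{3}$$
Applying $s_\alpha$ shows that (3) is equivalent to $\alpha\in\Delta'$. ∎

For a cocycle $c:B\to M_1$, let $\rho_\alpha(c)$ be the flux of its component in $\mathcal M(Y_{s_\alpha})$.

**Proposition 4.** *The fluxes give an exact sequence*
$$0\to\operatorname{Ext}^1_T(\chi',\chi)\xrightarrow{\ \operatorname{Ind}\ }\operatorname{Ext}^1_G(I(\chi'),I(\chi))\xrightarrow{\ (\rho_\alpha)\ }K^{\Delta'}.$$

*Proof.* We use Lemma 1. By Lemma 3(b) and descending induction on $r$, every cocycle $B\to M$ is cohomologous to one with values in $M_1$.

By Lemma 3(a), $(M/M_r)^B=0$ for $r\ge0$. So if $\partial\mu$ has values in $M_r$, then $\mu\in M_r$. For $r=1$ this shows that the fluxes are well defined on $H^1(B,M)$. For $r=0$ it shows that $H^1(B,K\delta)\to H^1(B,M)$ is injective.

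By Lemma 3(c), a class comes from $K\delta$ exactly when $\rho_\alpha$ vanishes on it for all $\alpha\in\Delta'$. ∎

This proves part 2 of Theorem A. By (1), part 1 will follow if $(\rho_\alpha)$ is surjective when $\chi'\neq\chi$.

## 5. Construction of the extensions

Fix $\alpha\in\Delta'$. Put $\eta=(\chi'\circ\alpha^\vee)^{-1}$ and $\theta=\varepsilon\eta$.

### Step 1. Reduction to the affine group

Let $C_\eta$ be the space of continuous functions $\varphi:\mathbb Q_p\to K$ for which
$$\delta_\infty(\varphi)=\lim_{|x|\to\infty}\varphi(x)/\eta(x)$$
exists, with the sup norm. Then $C_\eta=C_0(\mathbb Q_p)\oplus K\varphi_\infty$, where $\varphi_\infty=\eta\,1_{|x|\ge1}$.

Let $\mathrm{Aff}$ be the group of maps $g=[u]\langle a\rangle:x\mapsto ax+u$ of $\mathbb Q_p$. It acts continuously and isometrically on $C_\eta$ by substitution. Let it act on $C_\eta^*$ and on $\mathcal M(\mathbb Q_p)$ by
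$$(g\mu)(\varphi)=\varepsilon(a)\,\mu(\varphi\circ g).$$
Then $g\delta_\infty=\theta(a)\delta_\infty$.

Choose $x_{\pm\alpha}$ and $\dot s_\alpha$ by means of the homomorphism $\mathrm{SL}_2\to G$ attached to $\alpha$. The identity
$$\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}=\begin{pmatrix}1&0\\1/x&1\end{pmatrix}\begin{pmatrix}x&-1\\0&1/x\end{pmatrix}$$
gives $f_{s_\alpha}(x)=\eta(x)f(x_{-\alpha}(1/x))$ for $f\in V$ and $x\neq0$. So $f\mapsto f_{s_\alpha}$ maps $V$ to $C_\eta$. Its transpose
$$\iota_\alpha:C_\eta^*\to M_1$$
sends $\delta_\infty$ to $\delta$. Modulo $M_0$, it is restriction to $C_0(\mathbb Q_p)$ followed by the inclusion of the summand $\mathcal M(Y_{s_\alpha})$.

The action of $B$ on $Y_{s_\alpha}=\mathbb Q_p$ defines a homomorphism $\pi_\alpha:B\to\mathrm{Aff}$, with $x_\alpha(u)\mapsto[u]$ and $t\mapsto\langle\alpha(t)\rangle$. By (3), $\iota_\alpha$ is $B$-equivariant. In particular
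$$\psi=\theta\circ\alpha.\tag{4}$$

We now look for a cocycle $e:\mathrm{Aff}\to C_\eta^*$ with $e([1])(1_{\mathbb Z_p})=1$. Then $\iota_\alpha\circ e\circ\pi_\alpha$ will have flux $1$ at $\alpha$ and flux $0$ at the other simple roots.

### Step 2. Translations

Let $h:\mathbb Z_p\to K$ be continuous. Its sums over $p^n$ consecutive integers tend uniformly to $0$ as $n\to\infty$. This is clear for locally constant $h$, and follows in general by density. So $m\mapsto\sum_{0\le j<m}h(j)$ extends to a continuous function $S[h]$ on $\mathbb Z_p$. It satisfies
$$\|S[h]\|\le\|h\|,\qquad S[h](0)=0,\qquad S[h](m+m')=S[h](m)+S[h(\cdot+m)](m').$$

For $\varphi\in C_\eta$ and $u\in\mathbb Q_p$, define
$$c(u)(\varphi)=\lim_{n\to\infty}S[\varphi(\cdot/p^n)](p^nu).\tag{5}$$
For example, $c(1)(\varphi)=\lim_n\sum_{0\le j<p^n}\varphi(j/p^n)$.

To prove convergence, let $u$ range over a compact set and let $n$ be large. The terms of index $n$ and $n-1$ differ by $S[h_n](p^nu)$, where $h_n=1_{\mathbb Z_p^\times}\varphi(\cdot/p^n)$. This is clear when $p^{n-1}u$ is a natural number, and follows in general by continuity. By the definition of $C_\eta$,
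$$\bigl\|h_n-\delta_\infty(\varphi)\,\eta(p)^{-n}\,\eta1_{\mathbb Z_p^\times}\bigr\|\to0.$$
Also $S[\eta1_{\mathbb Z_p^\times}](p^nu)\to0$ uniformly in $u$. So the differences tend uniformly to $0$, and (5) converges uniformly on compact sets.

The properties of $S$ now show that $c:\mathbb Q_p\to C_\eta^*$ is a cocycle of norm at most $1$. Clearly $c(1)(1_{\mathbb Z_p})=1$.

### Step 3. Dilations

For $a\in\mathbb Q_p^\times$, consider the cocycle $c^a(u)=\langle a\rangle c(u/a)$. By Lemma 2(b), its restriction to $C_0(\mathbb Q_p)$ has flux
$$\varepsilon(a)\,c(1/a)(a^{-1}\mathbb Z_p)=1.$$
By Lemma 2(c) there is a unique measure $\mu_a$ such that $c^a-c=\partial\mu_a$ on $C_0(\mathbb Q_p)$, and $\|\mu_a\|\le1$.

Formula (2) expresses the value of $\mu_a$ on a ball as a uniformly convergent series of continuous functions of $a$. Since $c^{ab}-c=(c^a-c)+(c^b-c)^a$, uniqueness gives $\mu_{ab}=\mu_a+\langle a\rangle\mu_b$. Thus $a\mapsto\mu_a$ is a cocycle.

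Extend $\mu_a$ to $m_a\in C_\eta^*$ by setting $m_a(\varphi_\infty)=0$. The cocycle $c^a-c-\partial m_a$ on $\mathbb Q_p$ has values in $K\delta_\infty$, so it vanishes by (O1). That is,
$$\langle a\rangle c(u/a)-c(u)=([u]-1)m_a.\tag{6}$$

Put $e([u]\langle a\rangle)=c(u)+[u]m_a$. For $g=[u]\langle a\rangle$ and $g'=[u']\langle b\rangle$, equation (6) gives
$$e(gg')-e(g)-ge(g')=[u+au']D(a,b)=D(a,b),\tag{7}$$
where
$$D(a,b)=m_{ab}-m_a-\langle a\rangle m_b\in K\delta_\infty.$$
Both (6) and (7) remain true if we change the $m_a$ by multiples of $\delta_\infty$.

### Step 4. Removing the defect

Suppose that $\theta(a_0)\ne1$ for some $a_0$, and put $m=m_{a_0}$. We use the standard argument that a central element acting by a scalar other than $1$ kills cohomology.

Since $a\mapsto\mu_a$ is a cocycle on a commutative group, we have
$$(\langle a\rangle-1)m-(\langle a_0\rangle-1)m_a=z(a)\delta_\infty$$
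for some $z(a)\in K$. Evaluating at $\varphi_\infty$ shows that $z$ is bounded and continuous. Add $z(a)(\theta(a_0)-1)^{-1}\delta_\infty$ to $m_a$. Then
$$(\langle a_0\rangle-1)m_a=(\langle a\rangle-1)m\qquad\text{for all }a.$$
The right side is a cocycle in $a$, so $\langle a_0\rangle-1$ kills $D(a,b)$. It acts on $K\delta_\infty$ by a nonzero scalar, so $D=0$. By (7), $e$ is now a cocycle. We have proved the following.

**Proposition 5.** *If $\alpha\in\Delta'$ and $\chi'\circ\alpha^\vee\neq\varepsilon$, then the basis vector of $K^{\Delta'}$ indexed by $\alpha$ lies in the image of the flux map.*

**End of the proof of Theorem A.** If $\chi'\neq\chi$, then (4) shows that $\theta\ne1$ for every $\alpha\in\Delta'$. By Propositions 4 and 5 and equation (1), the flux map is an isomorphism
$$\operatorname{Ext}^1_G(I(\chi'),I(\chi))\xrightarrow{\ \sim\ }K^{\Delta'}.\qquad∎$$

## 6. Non-generic self-extensions

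To prove Theorem B we compute the defect $D$ of Step 3 in the remaining case $\theta=1$, that is, $\eta=\varepsilon^{-1}$.

**Lemma 6.** *If $\eta=\varepsilon^{-1}$, then $D(a,b)=v(a)\kappa(b)\delta_\infty$, where $\kappa(b)$ is the image in $K$ of*
$$(1-1/p)\log\varepsilon(b)\in\mathbb Z_p.$$

*Proof.* Formula (5) shows that $c^p=c$, so $\mu_p=0$. The cocycle identity then gives $\mu_{pb}=\mu_b=\langle p\rangle\mu_b$. Hence the integral of $\eta$ against $\mu_b$ is the same on every shell $p^k\mathbb Z_p^\times$. Call this common value $\kappa(b)$. Then
$$D(a,b)(\varphi_\infty)=-m_b(\eta1_{|ax|\ge1})=\mu_b\bigl(\eta\,(1_{|x|\ge1}-1_{|ax|\ge1})\bigr)=v(a)\kappa(b).$$

It remains to evaluate $\kappa(b)=\int_{\mathbb Z_p^\times}x^{-1}d\mu_b$. This is the classical computation of the residue of the $p$-adic zeta function (see [RW]). We give a proof by Lerch's product argument for Fermat quotients.

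By (5) and (2), the values of $\mu_b$ on balls are the images in $K$ of $p$-adic integers independent of $K$. So we may take $K=\mathbb Q_p$. By continuity and the equality $\mu_{pb}=\mu_b$, we may take $b$ to be a positive integer prime to $p$.

Let $n\geq2$, let $j$ run over the integers prime to $p$ with $0<j<p^n$, and put $q_j=\lfloor bj/p^n\rfloor$. For a natural number $u$, the restriction of $c(u)$ to $\mathbb Z_p$ is the sum of the Dirac measures at $0,\dots,u-1$. So evaluating (6), with $a=b$ and $u=bj$, on $bj+p^n\mathbb Z_p$ gives
$$\mu_b(bj+p^n\mathbb Z_p)=\mu_b(p^n\mathbb Z_p)+q_j.$$
Pairing $j$ with $p^n-j$ shows that $\sum_j j^{-1}\equiv0\pmod{p^n}$. Therefore
$$\kappa(b)\equiv\sum_j\frac{q_j}{bj}\pmod{p^n}.$$
The integers $bj-p^nq_j$ are a permutation of the $j$. Taking their product gives
$$b^{-(p-1)p^{n-1}}=\prod_j\Bigl(1-\frac{p^nq_j}{bj}\Bigr)\equiv1-p^n\kappa(b)\pmod{p^{2n}}.$$
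Letting $n\to\infty$ gives $\kappa(b)=(1-1/p)\log b$. ∎

The group $\log\mathbb Z_p^\times$ is $p\mathbb Z_p$ for odd $p$ and $4\mathbb Z_2$ for $p=2$. So $\kappa$ vanishes identically exactly when $\operatorname{char}K=2$.

**Proof of Theorem B.** By Propositions 4 and 5, it suffices to decide which vectors $r\in K^{\Delta''}$ are fluxes of cocycles.

Take $e$ as in Step 3, for $\eta=\varepsilon^{-1}$, and put
$$c_r=\sum_{\alpha\in\Delta''}r_\alpha\,\iota_\alpha\circ e\circ\pi_\alpha:B\to M_1.$$
Modulo $K\delta$ this is a cocycle with flux $r$. Let $b,b'\in B$ have images $t,t'\in T$. By (7) and Lemma 6,
$$c_r(bb')-c_r(b)-bc_r(b')=o_r(t,t')\,\delta,\qquad o_r(t,t')=\sum_{\alpha\in\Delta''} r_\alpha\,v(\alpha(t))\,\kappa(\alpha(t')).$$
The function $o_r$ is a homomorphism in each variable. For cocharacters $\lambda,\lambda'$ we have
$$o_r(\lambda(a),\lambda'(a'))=v(a)\kappa(a')\sum_{\alpha\in\Delta''} r_\alpha\langle\alpha,\lambda\rangle\langle\alpha,\lambda'\rangle.\tag{8}$$
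If $\operatorname{char}K=2$ or $\sum r_\alpha\,\alpha\otimes\alpha=0$, then $o_r=0$. In that case $c_r$ is a cocycle with flux $r$.

Conversely, suppose that $\operatorname{char}K\ne2$ and that some cocycle $B\to M_1$ has flux $r$. By Lemma 3(c) it is cohomologous to $c_r+z\delta$ for some function $z:B\to K$. Then
$$o_r(t,t')=z(t)+z(t')-z(tt'),$$
so $o_r$ is symmetric. Choose $a\in\mathbb Z_p^\times$ with $\kappa(a)\neq0$. Since $v(a)=0$,
$$o_r(\lambda(p),\lambda'(a))=o_r(\lambda'(a),\lambda(p))=0$$
for all $\lambda,\lambda'$. By (8), $\sum r_\alpha\,\alpha\otimes\alpha=0$. The dimension formula follows. ∎

**Connected centre.** If the centre of $G$ is connected, then $\Delta$ is part of a basis of $X$. So the tensors $\alpha\otimes\alpha$ are linearly independent over $K$. Each $\alpha:T\to\mathbb Q_p^\times$ is also surjective, so $\Delta''=\Delta'$ by (4). The cokernel in Theorem B is therefore zero unless $\operatorname{char}K=2$. In characteristic $2$ we have $\varepsilon=1$, and the dimension is $|\{\alpha\in\Delta\mid s_\alpha(\chi)=\chi\}|$. This recovers [H2, Théorème 1.2 and Corollaire 1.3], and removes the hypothesis $p\ne2$ from the latter.

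**Two examples.** Let $G=\mathrm{SL}_p(\mathbb Q_p)$, let $\operatorname{char}K=p$, and take $\chi\circ\alpha^\vee=\varepsilon$ for all $\alpha\in\Delta$, so that $\Delta''=\Delta$.

- For $p=3$, the two simple roots are congruent modulo $3X$. The cokernel has dimension one.
- For $p=5$, pair a relation $\sum r_i\,\alpha_i\otimes\alpha_i=0$ with $\alpha_1^\vee\otimes\alpha_3^\vee$ and with $\alpha_2^\vee\otimes\alpha_4^\vee$. This gives $r_2=r_3=0$. Pairing with $\alpha_i^\vee\otimes\alpha_i^\vee$ for $i=1,4$ then gives $r_1=r_4=0$. So the cokernel is zero.

The formula tentatively proposed in [H2, Remarque 3.2.5(i)] gives dimension one in both cases. It uses the rank of the roots $\alpha$ modulo $p$, which should be replaced by the rank of the tensors $\alpha\otimes\alpha$.
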